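\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sbm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand{\bbm}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\dist}{\operatorname{dist}}

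\begin{document}

\title[Rigidity and regularization]{Rigidity of Redheffer maps and
regularization in the inverse commutant lifting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solutions of a commutant lifting problem form the range of a Redheffer
linear-fractional map. Ball and Kheifets characterized the coefficient matrix
of this map, among those produced by four-fold unitary couplings, through
density properties of model spaces. We sharpen their inverse theorem in two
directions. First, we find all Redheffer maps whose range is the solution set
of a given indeterminate problem, with no positivity, minimality or density
assumption. Secondly, we show that the density conditions can be removed at
the cost of one scalar inner factor: a four-fold coupling can be made universal
by such a factor if and only if its off-diagonal coefficients come from maximal
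factorable minorants. A generic inner function has this effect, and so does a
suitable thin Blaschke product. This extends the regularization theorem of
Kheifets from the scalar Nehari problem to every lifting problem in separable
spaces. Separability cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The Commutant Lifting Theorem of Sarason \cite{Sar67} and Sz.-Nagy and Foias
\cite{NF} says that a contraction which intertwines two contractions lifts to
a contraction which intertwines their dilations. After a standard reduction,
the task of finding all such lifts takes the following form.

\begin{problem}[\textbf{Lifting Problem}]\label{P:lift}
Let $U'$ and $U''$ be unitary operators on $\cK'$ and $\cK''$. Let
$\cK'_+\subset\cK'$ and $\cK''_-\subset\cK''$ be closed subspaces with
\[
U'\cK'_+\subset\cK'_+,\quad \bigvee_{n\ge0}U'^{*n}\cK'_+=\cK',\qquad
U''^*\cK''_-\subset\cK''_-,\quad \bigvee_{n\ge0}U''^{n}\cK''_-=\cK'',
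\]
and let $X\colon\cK'_+\to\cK''_-$ be a contraction with
$XU'|_{\cK'_+}=P_{\cK''_-}U''X$. Find all \emph{lifts} of $X$, that is, all
contractions $Y\colon\cK'\to\cK''$ with $YU'=U''Y$ and
$P_{\cK''_-}Y|_{\cK'_+}=X$.
\end{problem}

A lift is determined by its \emph{symbol}
$w_Y(\zeta)=\sum_{n\ge0}\zeta^nP_{\cK''_-}YU'^{*n}|_{\cK'_+}$. Let $\cW(X)$ be
the set of symbols of all lifts, and call $X$ \emph{indeterminate} if there is
more than one. The set $\cW(X)$ is the image of a Schur class under a Redheffer
map
\begin{equation}\label{Red}
\cR_S[\omega]=s_0+s_2(I-\omega s)^{-1}\omega s_1,\qquad
S=\bbm{s_0&s_2\\ s_1&s},
\end{equation}
with a \emph{universal} coefficient matrix $S=S^X$ built from the data
\cite{AAK71,FF,FFGK,BK}.

The inverse problem is to recognize the matrices $S$ which give all the
solutions. For the scalar Nehari problem it goes back to Adamjan, Arov and
Kre\u{\i}n \cite{AAK68}, and it is equivalent to recognizing the exposed points
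of the unit ball of $H^1$; see \cite{Arov,Sar89,Kh95,Kh97,VY}. Ball and Kheifets
\cite{BK} took it up for Problem~\ref{P:lift}. They assume that $S$ comes from a
four-fold unitary coupling, or equivalently from a positive $4\times4$ operator
measure, and they give conditions for $S$ to be universal
\cite[Theorems 8.4, 9.3, 10.3]{BK}. In the last and most intrinsic of these
theorems there are two kinds of hypotheses. The first kind asks that $s_1$ and
$s_2$ come from the maximal factorable minorants of the two defects of $Y$. The
second is a density condition on the intersection of two closed linear spans.
A different inverse problem, in which the data may be chosen to suit $S$, was
solved for relaxed commutant lifting by ter Horst \cite{tH}.

Our first result (Theorem \ref{T:range}) does not assume that $S$ comes from a
coupling. \emph{For indeterminate $X$, a Redheffer map with holomorphic
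coefficients, normalized at the origin, has range $\cW(X)$ if and only if its
matrix is obtained from $S^X$ by constant unitary changes of the parameter
spaces, by moving a scalar function from $s_2$ to $s_1$, and by adding to $s$ an
idle direct summand of Schur class.} For couplings this reduces the inverse
problem to two equalities at the origin (Theorem \ref{T:coupling}). It also
shows that the universal coupling is the only one whose Redheffer map is a
bijection onto $\cW(X)$.

Our main result (Theorems \ref{T:reg} and \ref{T:inverse}) removes the density
condition. A scalar inner function $\theta$ acts on couplings by
\[
(Y,\ s_1,\ s_2,\ s)\longmapsto(\overline\theta\,Y,\ s_1,\ s_2,\ \theta s).
\]
\emph{In separable spaces, a coupling is carried to a universal one by some
$\theta$ if and only if it satisfies the hypotheses on maximal factorable
minorants. In that case the suitable $\theta$ form a dense $G_\delta$ set, which
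contains thin Blaschke products and singular inner functions.} For the scalar
Nehari problem, the existence of one such $\theta$ is the regularization theorem
of Kheifets \cite{Kh95}; see also the related approximation theorem of
Katsnelson \cite{Kats} and the discussion in \cite{VY}. We know of no earlier
version for operator-valued Nehari problems or for Problem~\ref{P:lift}. The
assertion on thin Blaschke products appears to be new even in the scalar case.

In the general problem there are no determinants or scalar multiples to work
with, so the proof is geometric. A vector in the intersection mentioned above
has two different approximations, one from each of the two spans. We average
them with the weights $(1+r\zeta^N)^{-1}$ and $r\zeta^N(1+r\zeta^N)^{-1}$. The
average is an approximation of exactly the kind needed for
$\theta=(r+\zeta^N)/(1+r\zeta^N)$, and $r$ may be as close to $1$ as we like.

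Along the way we find that the intersection condition in \cite[Theorem
10.3]{BK} has to be shifted by one step (Proposition \ref{P:shift} and Remark
\ref{R:error}). All references to \cite{BK} are to the arXiv text of April 2010.

The plan is as follows. Section \ref{S:prelim} recalls the coupling method and
gives a test for the central lift. Section \ref{S:range} classifies the
Redheffer maps with range $\cW(X)$, and Section \ref{S:four} applies the result
to four-fold couplings. Section \ref{S:reg} contains the regularization theorem.
In Section \ref{S:Nehari} we treat the operator Nehari problem, describe up to
an inner factor all finite matrix functions which occur as the entry $s$, and
show by examples what cannot be improved.

\section{Unitary couplings and the central lift}\label{S:prelim}

We write $\cS(\cE,\cF)$ for the Schur class of holomorphic functions on the unit
disk whose values are contractions from $\cE$ to $\cF$. We put
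$D_X=(I-X^*X)^{1/2}$, and $yx^*$ denotes the operator
$\langle\,\cdot\,,x\rangle y$. An \emph{intertwiner} is a contraction $Y$ with
$YU'=U''Y$. It is a lift of its \emph{compression} $X=P_{\cK''_-}Y|_{\cK'_+}$.

Every intertwiner has an essentially unique \emph{coupling} (\cite{AA},
\cite[Theorem 4.1]{BK}). This is a unitary operator $U$ on a space
$\cK_Y=\cK'\vee\cK''$, equal to $U'$ on $\cK'$ and to $U''$ on $\cK''$, where
$\langle k',k''\rangle=\langle Yk',k''\rangle$ for $k'\in\cK'$, $k''\in\cK''$.
In $\cK_Y$ set
\begin{gather*}
\cH_0=\cK'_+\vee\cK''_-,\qquad \cD=U\cK'_+\vee\cK''_-,\qquad
\cD_*=\cK'_+\vee U^*\cK''_-,\\
\Delta=\cH_0\ominus\cD,\qquad \Delta_*=\cH_0\ominus\cD_*,\qquad
V=U^*|_{\cD}\colon\cD\to\cD_* .
\end{gather*}
These objects depend only on $X$. For $a\in\cK'_+$ and $b\in\cK''_-$, computing
the distances to $\cD$ and $\cD_*$ gives
\begin{equation}\label{radii}
\|P_\Delta a\|=\inf_{h\in\cK'_+}\|D_X(a-U'h)\|,\qquad
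\|P_{\Delta_*}b\|=\inf_{g\in\cK''_-}\|D_{X^*}(b-U''^*g)\|.
\end{equation}
We rely on two known facts. The first is \cite[Theorem 5.1]{BK}. The second is
due to Chumakin \cite{Ch}; see also \cite{AG} and \cite[Theorem 6.1]{BK}.

\begin{theorem}\label{T:known}
\begin{enumerate}
\item If $W$ is a unitary extension of $V$ to a space containing $\cH_0$, then
$P_{\cK''_-}(I-\zeta W)^{-1}|_{\cK'_+}\in\cW(X)$. The symbol $w_Y$ of a lift $Y$
is obtained from the extension $W=U^*$ on $\cK_Y$.
\item Let $V\colon\cD\to\cD_*$ be any unitary map between closed subspaces of a
Hilbert space $\cH$, with orthogonal complements $\Delta$ and $\Delta_*$, and put
$T=VP_\cD$. As $W$ runs over the unitary extensions of $V$ to spaces containing
$\cH$, the functions $P_\cH(I-\zeta W)^{-1}|_\cH$ are exactly the functions
\[
(I-\zeta T-\zeta\omega(\zeta)P_\Delta)^{-1},\qquad\omega\in\cS(\Delta,\Delta_*).
\]
\end{enumerate}
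\end{theorem}

In the setting of part (2) we have $Wh=Th+WP_\Delta h$ for $h\in\cH$. By
induction,
\begin{equation}\label{powers}
P_\cH W^n|_\cH=T^n\ \text{ for all } n\ge0
\quad\Longleftrightarrow\quad W^n\Delta\perp\cH\ \text{ for all } n\ge1.
\end{equation}

Return to $\cH=\cH_0$ and define, with $i$ denoting inclusion maps,
\begin{equation}\label{SX}
S^X(\zeta)=\bbm{s_0^X&s_2^X\\ s_1^X&s^X}
=\bbm{P_{\cK''_-}\\ P_\Delta}(I-\zeta T)^{-1}\bbm{i_{\cK'_+}&\zeta\, i_{\Delta_*}},
\qquad \cR_X=\cR_{S^X}.
\end{equation}
The resolvent identity gives
\begin{equation}\label{resolvent}
\cR_X[\omega]=P_{\cK''_-}(I-\zeta T-\zeta\omega P_\Delta)^{-1}|_{\cK'_+},
\end{equation}
so $\cR_X$ maps $\cS(\Delta,\Delta_*)$ onto $\cW(X)$. The lift with symbol
$\cR_X[0]$ is the \emph{central} lift. We call an intertwiner central if it is
the central lift of its compression. Put
\[
p_X=s_1^X(0)=P_\Delta|_{\cK'_+},\qquad q_X=(s_2^X)'(0)=P_{\cK''_-}|_{\Delta_*}.
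\]
Since $\cH_0=\cK'_+\vee\cD=\cK''_-\vee\cD_*$, the ranges of $p_X$ and $q_X^*$ are
dense in $\Delta$ and $\Delta_*$. As $s^X(0)=0$, the map $\cR_X$ is defined on all
holomorphic germs at the origin.

\begin{lemma}\label{L:jet}
Let $\omega,\eta$ be germs with
$\cR_X[\eta]-\cR_X[\omega]=\zeta^{n+1}\Lambda+O(\zeta^{n+2})$. Then
$\eta-\omega=\zeta^n\kappa+O(\zeta^{n+1})$, where $\kappa$ is the unique operator
with $q_X\kappa p_X=\Lambda$. In particular $\cR_X$ is one-to-one on germs, and
$X$ is indeterminate if and only if $\Delta\ne\{0\}$ and $\Delta_*\ne\{0\}$.
\end{lemma}

\begin{proof}
Compare the terms of lowest order in
\[
\cR_X[\eta]-\cR_X[\omega]
=s_2^X(I-\eta s^X)^{-1}(\eta-\omega)(I-s^X\omega)^{-1}s_1^X,
\]
and note that $\kappa\mapsto q_X\kappa p_X$ is one-to-one.
\end{proof}

The following subspaces of $\cK_Y$ depend on $Y$ itself:
\begin{align*}
\cH_+&=\cK'_+\vee\cK''=\bigvee_{n\ge0}U^n\cH_0,&\cL&=\cH_+\ominus U\cH_+,\\
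\cH_-&=\cK'\vee\cK''_-=\bigvee_{n\ge0}U^{*n}\cH_0,&\cL_*&=\cH_-\ominus U^*\cH_-.
\end{align*}
The translates of $\cH_+$ span $\cK_Y$, and so do those of $\cH_-$. Hence
\begin{equation}\label{compl}
\cK_Y\ominus\cH_+=\bigoplus_{n\ge1}U^{*n}\cL,\qquad
\cK_Y\ominus\cH_-=\bigoplus_{n\ge1}U^{n}\cL_* .
\end{equation}
The orthogonal projection of $\bigoplus_{n\in\mathbb Z}U^n\cL_*$ into
$\bigoplus_{n\in\mathbb Z}U^n\cL$ intertwines two bilateral shifts. It is
represented by the \emph{scattering function}
\[
s_Y(t)\sim\sum_{n\in\mathbb Z}t^n\,P_{\cL}U^{1-n}|_{\cL_*},\qquad t\in\mathbb T .
\]
We call $Y$ \emph{admissible} if $s_Y$ is analytic and vanishes at the origin,
that is, if $\cL\perp U^n\cL_*$ for all $n\ge1$. By \eqref{compl},
\begin{equation}\label{adm}
Y\text{ is admissible}\quad\Longleftrightarrow\quad\cL\subset\cH_- .
\end{equation}

The next lemma is a form of the maximum principle for the central lift (see
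\cite[Chapter IV]{FFGK}).

\begin{lemma}\label{L:central}
For an intertwiner $Y$ the following are equivalent:
\begin{enumerate}
\item $Y$ is central;
\item $\|P_\Delta a\|=\|P_\cL a\|$ for all $a\in\cK'_+$;
\item $\Delta\perp U\cH_+$;
\item $\Delta=\cL$ and $\Delta_*=\cL_*$.
\end{enumerate}
A central intertwiner is admissible.
\end{lemma}

\begin{proof}
Since $\cD\subset U\cH_+$, we have $P_\cL a=P_\cL P_\Delta a$ for $a\in\cK'_+$. The
vectors $P_\Delta a$ are dense in $\Delta$. The vectors $P_\cL a$ are dense in
$\cL$, because $\cH_+=\cK'_+\vee U\cH_+$. Therefore (2), (3), $\Delta\subset\cL$
and $\Delta=\cL$ are equivalent. In the same way, $\Delta_*\perp U^*\cH_-$ is
equivalent to $\Delta_*=\cL_*$.

Condition (3) says that $U^{*n}\Delta\perp\cH_0$ for $n\ge1$. By \eqref{powers}
it is equivalent to
\begin{equation}\label{dil}
P_{\cH_0}U^{*n}|_{\cH_0}=T^n\qquad(n\ge0).
\end{equation}
Take adjoints and apply \eqref{powers} to the extension $U$ of $V^{-1}$. This
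shows that \eqref{dil} is also equivalent to $\Delta_*\perp U^*\cH_-$. So (2),
(3), (4) and \eqref{dil} are equivalent. Let $\omega$ be the parameter of the
extension $U^*$ in Theorem \ref{T:known}. Then $w_Y=\cR_X[\omega]$, and
\eqref{dil} says that $\omega=0$. By Lemma \ref{L:jet} this is (1).

Finally, (4) gives $\cL\subset\cH_0\subset\cH_-$.
\end{proof}

\section{Redheffer maps with prescribed range}\label{S:range}

Let $\cE$ and $\cF$ be any Hilbert spaces. Let
\begin{equation}\label{normal}
S=\bbm{s_0&s_2\\ s_1&s}\colon\bbm{\cK'_+\\ \cF}\to\bbm{\cK''_-\\ \cE},
\qquad s(0)=0,\quad s_2(0)=0,
\end{equation}
be holomorphic near the origin. Then \eqref{Red} defines a germ $\cR_S[\omega]$
for each $\omega\in\cS(\cE,\cF)$. We identify symbols with their germs. The two
conditions at the origin are only a normalization; see Remark \ref{R:normal}.

\begin{theorem}\label{T:range}
Suppose that $X$ is indeterminate and that $S$ is as in \eqref{normal}. Then the
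following are equivalent.
\begin{enumerate}
\item $\cR_S$ maps $\cS(\cE,\cF)$ onto $\cW(X)$.
\item $\cR_S$ maps $\cS(\cE,\cF)$ into $\cW(X)$, and
\begin{equation}\label{product}
\|s_1(0)a\|\,\|s_2'(0)^*b\|=\|P_\Delta a\|\,\|P_{\Delta_*}b\|
\qquad(a\in\cK'_+,\ b\in\cK''_-).
\end{equation}
\item There are unitary identifications $\cE=\Delta\oplus\cE_1$ and
$\cF=\Delta_*\oplus\cF_1$, a scalar germ $\rho$ with $\rho(0)\ne0$, and
$\sigma\in\cS(\cF_1,\cE_1)$ with $\sigma(0)=0$, such that
\begin{equation}\label{form}
s_0=s_0^X,\quad s_1=\rho\bbm{s_1^X\\0},\quad
s_2=\rho^{-1}\bbm{s_2^X&0},\quad s=\bbm{s^X&0\\0&\sigma}.
\end{equation}
\end{enumerate}
In this case $\cR_S$ is one-to-one if and only if $\cE_1=\{0\}$ and $\cF_1=\{0\}$.
\end{theorem}

\begin{proof}
Put $p=s_1(0)$ and $q=s_2'(0)$. Then $\cR_S[\omega]'(0)=s_0'(0)+q\omega(0)p$.
Hence the numbers $\langle\cR_S[\omega]'(0)a,b\rangle$ fill the closed disk with
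center $\langle s_0'(0)a,b\rangle$ and radius $\|pa\|\,\|q^*b\|$. The same holds
for $S^X$, and so (1) implies (2).

Suppose next that $S$ has the form \eqref{form}, where for the moment $\sigma$ is
any germ vanishing at $0$. Write $\omega=[\omega_{ij}]$ in blocks. Eliminating
the second component of $y$ from the equation $y=\omega(\sbm{x\\0}+sy)$ gives
\begin{equation}\label{Phi}
\cR_S[\omega]=\cR_X[\Phi(\omega)],\qquad
\Phi(\omega)=\omega_{11}+\omega_{12}\sigma(I-\omega_{22}\sigma)^{-1}\omega_{21}.
\end{equation}
Now let $\sigma$ and $\omega$ be of Schur class, so that
$\|\sigma(\zeta)\|\le|\zeta|$. At each point of the disk, $y_1=\Phi(\omega)x$ is
found from $\sbm{y_1\\y_2}=\omega\sbm{x\\ \sigma y_2}$, and this forces
$\|y_1\|\le\|x\|$. Thus $\Phi(\omega)$ is of Schur class. Since
$\Phi(\eta\oplus0)=\eta$, (3) implies (1). Also $\Phi(\omega)=0$ whenever
$\omega_{12}$ or $\omega_{21}$ is the only nonzero block. With Lemma \ref{L:jet}
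this gives the last assertion of the theorem.

It remains to deduce (3) from (2). The substitution
$(s_1,s_2)\mapsto(s_1/\rho,\rho s_2)$ leaves $\cR_S$ unchanged. We call it
\emph{rescaling by $\rho$}.

\smallskip\noindent\emph{Step 1: the leading terms.}
The operators $p_X$ and $q_X$ are nonzero. By \eqref{product}, after rescaling
by a positive constant we have $\|pa\|=\|p_Xa\|$ and $\|q^*b\|=\|q_X^*b\|$ for
all $a,b$. We may therefore identify $\Delta$ and $\Delta_*$ with the closures of
the ranges of $p$ and $q^*$, so that $p=\sbm{p_X\\0}$ and $q=\bbm{q_X&0}$.
Since $s_0=\cR_S[0]\in\cW(X)$, we have $s_0(0)=X$. Each of the disks above lies in
the corresponding disk for $S^X$ and has the same radius. Hence
$s_0'(0)=(s_0^X)'(0)$.

Let $\sigma=P_{\cE_1}s|_{\cF_1}$, and let $\widetilde S$ be the matrix
\eqref{form} with this $\sigma$ and with $\rho=1$. We have proved the case $n=1$
of the following relations, in which $\alpha,\beta,\gamma,\delta$ are constant
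operators:
\begin{equation}\label{ind}
\begin{aligned}
s_0-\widetilde s_0&=\zeta^{n+1}\alpha+O(\zeta^{n+2}),&\qquad
s_2-\widetilde s_2&=\zeta^{n+1}\gamma+O(\zeta^{n+2}),\\
s_1-\widetilde s_1&=\zeta^{n}\beta+O(\zeta^{n+1}),&
s-\widetilde s&=\zeta^{n}\delta+O(\zeta^{n+1}).
\end{aligned}
\end{equation}
Assume \eqref{ind} for some $n\ge1$. In Steps 2 and 3 we show that
$\alpha,\beta,\gamma,\delta$ all vanish after a rescaling by $1+\lambda\zeta^n$.
Write $\beta=\sbm{\beta_1\\ \beta_2}$, $\gamma=\bbm{\gamma_1&\gamma_2}$ and
$\delta=[\delta_{ij}]$. By the choice of $\sigma$, $\delta_{22}=0$. From
\eqref{ind},
\begin{gather*}
\cR_S[\omega]=\cR_{\widetilde S}[\omega]+\zeta^{n+1}\Lambda(\omega(0))+O(\zeta^{n+2}),\\
\Lambda(C)=\alpha+\gamma Cp+qC\beta+qC\delta Cp .
\end{gather*}
Let $\omega\in\cS(\cE,\cF)$ have $\omega_{12}=0$ or $\omega_{21}=0$. Then
$\cR_{\widetilde S}[\omega]=\cR_X[\omega_{11}]$ by \eqref{Phi}. On the other hand,
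$\cR_S[\omega]=\cR_X[\eta]$ for some $\eta\in\cS(\Delta,\Delta_*)$ by hypothesis.
By Lemma \ref{L:jet}, this Schur function satisfies
\begin{equation}\label{eta}
\eta=\omega_{11}+\zeta^n\kappa+O(\zeta^{n+1}),\qquad q_X\kappa p_X=\Lambda(\omega(0)).
\end{equation}

\smallskip\noindent\emph{Step 2: the principal blocks.}
Fix a contraction $c\colon\Delta\to\Delta_*$ and take $\omega=\omega_{11}\oplus0$
with $\omega_{11}(0)=c$. Then $\kappa$ in \eqref{eta} depends only on $c$, and
$\eta(0)=c$. So the passage from $\omega_{11}$ to $\eta$ can be iterated. Starting
from the constant $c$, we get Schur functions $c+m\kappa\zeta^n+O(\zeta^{n+1})$
for all $m\ge1$. Their Taylor coefficients are contractions, and therefore
$\kappa=0$.

Thus $\Lambda(c\oplus0)=0$ for every contraction $c$. Separating the terms of
degree $0$, $1$ and $2$ in $c$, we obtain
\[
\alpha=0,\qquad \gamma_1cp_X+q_Xc\beta_1=0,\qquad c\,\delta_{11}c=0 .
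\]
Take $c=yx^*$. The last relation gives $\delta_{11}=0$. The middle one reads
\[
\langle p_Xa,x\rangle\gamma_1y+\langle\beta_1a,x\rangle q_Xy=0
\qquad(a\in\cK'_+,\ x\in\Delta,\ y\in\Delta_*).
\]
Choosing $a,x$ with $\langle p_Xa,x\rangle=1$, we find that $\gamma_1=-\lambda q_X$
for a scalar $\lambda$. It follows that $\beta_1=\lambda p_X$. After rescaling by
$1+\lambda\zeta^n$ we have $\beta_1=0$ and $\gamma_1=0$.

\smallskip\noindent\emph{Step 3: the mixed blocks.}
Let $x\in\Delta$ and $y\in\Delta_*$ be unit vectors, let $0<r<1$, and put
$c=r\,yx^*$. If $\omega_{11}$ is the constant $c$ in \eqref{eta}, then
$g=\langle\eta x,y\rangle$ is a scalar Schur function. The $n$-th coefficient of
the Schur function $(g-r)/(1-rg)$ is $\langle\kappa x,y\rangle/(1-r^2)$. Hence
\begin{equation}\label{schwarz}
|\langle\kappa x,y\rangle|\le1-r^2 .
\end{equation}

For a unit vector $e\in\cE_1$, take the constant contraction
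$\omega=\sbm{c&d\\0&0}$ with $d=\sqrt{1-r^2}\,ye^*$. Then
$\Lambda(\omega)=q_Xd(\beta_2+\delta_{21}cp_X)$, and so
$\kappa p_X=d(\beta_2+\delta_{21}cp_X)$. Given $a\in\cK'_+$, choose $x$ so that
$p_Xa=\|p_Xa\|x$. Then \eqref{schwarz} gives
\[
\bigl|\langle\beta_2a,e\rangle+r\|p_Xa\|\langle\delta_{21}y,e\rangle\bigr|
\le\sqrt{1-r^2}\,\|p_Xa\|.
\]
Let $r\to1$, and compare the results for $y$ and $-y$. We get $\beta_2=0$ and
$\delta_{21}=0$.

For a unit vector $e_*\in\cF_1$, take instead $\omega=\sbm{c&0\\d&0}$ with
$d=\sqrt{1-r^2}\,e_*x^*$. Now $q_X\kappa=(\gamma_2+q_Xc\,\delta_{12})d$. Given
$b\in\cK''_-$, choose $y$ so that $q_X^*b=\|q_X^*b\|y$. Then
\[
\bigl|\langle\gamma_2e_*,b\rangle+r\|q_X^*b\|\langle\delta_{12}e_*,x\rangle\bigr|
\le\sqrt{1-r^2}\,\|q_X^*b\|,
\]
and in the same way $\gamma_2=0$ and $\delta_{12}=0$. Thus \eqref{ind} holds with
$n+1$ in place of~$n$.

\smallskip\noindent\emph{Step 4: conclusion.}
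The product of all the rescalings is a formal power series $\rho$ with
$\rho(0)>0$, and the original $S$ satisfies \eqref{form} in the sense of formal
series. The series $\rho$ converges near $0$, because
$\rho=\langle s_1a,x\rangle/\langle s_1^Xa,x\rangle$ whenever
$\langle p_Xa,x\rangle\ne0$. So \eqref{Phi} holds. By the hypothesis and Lemma
\ref{L:jet}, $\Phi(\omega)$ is the germ of a Schur function for every
$\omega\in\cS(\cE,\cF)$. For unit vectors $x,y,e,e_*$ as in Step 3, the operator
$\omega=ye^*+e_*x^*$ is a contraction, and
$\Phi(\omega)=\langle\sigma e_*,e\rangle\,yx^*$. Hence every
$\langle\sigma e_*,e\rangle$ extends to a scalar Schur function. The Taylor
coefficients of $\sigma$ are then contractions, so $\sigma$ extends to the disk,
and $\sigma\in\cS(\cF_1,\cE_1)$.
\end{proof}

\begin{remark}\label{R:normal}
Drop the conditions at the origin in \eqref{normal}, and ask only that
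$I-\omega(0)s(0)$ be invertible for all $\omega\in\cS(\cE,\cF)$. Then $c=s(0)$ has
norm less than $1$, since otherwise $\omega=c^*/\|c\|^2$ violates this
requirement. The substitution $\omega=c^*+D_c(I+\eta c)^{-1}\eta D_{c^*}$ is a
bijection of the Schur class. It turns $\cR_S$ into a Redheffer map in $\eta$
whose corner entry $-c+D_{c^*}(I-sc^*)^{-1}sD_c$ vanishes at $0$. Once $s(0)=0$,
all values of $\cR_S$ can equal $X$ at the origin only if $s_2(0)=0$ or
$s_1(0)=0$. In the second case we move a factor $\zeta$ from $s_1$ to $s_2$. So
Theorem \ref{T:range} accounts for every Redheffer map that is defined on the
whole Schur class and has range $\cW(X)$.
\end{remark}

\begin{remark}
Step 1 is the familiar uniqueness of the center and the radii of an operator
ball \cite{Shm}. For finite matrices, a scalar factor such as $\rho$ is known
from Simakova's theory of linear-fractional self-maps of the Schur class with
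nondegenerate coefficient matrix; see \cite{Sim} and \cite[Chapter 4]{AD}.
Theorem \ref{T:range} needs neither finite dimension nor nondegeneracy, and
$p_X$ and $q_X$ need not have closed range.
\end{remark}

\section{Four-fold couplings and the universal extension}\label{S:four}

A \emph{four-fold coupling} $\fS$ consists of an intertwiner $Y$, a unitary
operator $U$ on a space $\cK\supset\cK_Y$ which extends the coupling of $Y$, and
two wandering subspaces $\cE,\cF$ for $U$ such that
\begin{equation}\label{four}
\cE\perp U\cH_+,\qquad \cF\perp U^*\cH_-,\qquad \cE\perp U^n\cF\quad(n\ge1).
\end{equation}
We take $\cK$ to be spanned by $\cK_Y$ and the translates of $\cE$ and $\cF$. The
\emph{coefficient matrix} of $\fS$ is
\begin{equation}\label{Sfour}
S(\zeta)=\bbm{P_{\cK''_-}\\ P_\cE}(I-\zeta U^*)^{-1}\bbm{i_{\cK'_+}&\zeta\, i_\cF}.
\end{equation}
We call $\fS$ \emph{universal} if $\cE=\Delta$ and $\cF=\Delta_*$. In that case
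$\cK=\cK_Y$, the intertwiner $Y$ is central by Lemma \ref{L:central}, and
$S=S^X$ by \eqref{dil}.

These are the couplings of \cite[Section 8]{BK}, where $U^*\cE$ and $U\cF$ are
the embedded copies of $\widetilde\Delta$ and $\widetilde\Delta_*$. Compressing
the spectral measure of $U$ to $\cE$, $U\cF$, $\cK''_-$ and $\cK'_+$ gives the
positive $4\times4$ measure of \cite[Section 9]{BK}. Conditions \eqref{four}
express the zero pattern and the analyticity of that measure, together with
$s(0)=0$.

\begin{theorem}\label{T:coupling}
Let $\fS$ be a four-fold coupling, and let $X$ be the compression of~$Y$.
\begin{enumerate}
\item $\cR_S$ maps $\cS(\cE,\cF)$ into $\cW(X)$. For $a\in\cK'_+$ and $b\in\cK''_-$,
\begin{equation}\label{ineq}
\begin{aligned}
\|s_1(0)a\|&\le\inf_{h\in\cK'_+}\|D_X(a-U'h)\|,\\
\|s_2'(0)^*b\|&\le\inf_{g\in\cK''_-}\|D_{X^*}(b-U''^*g)\|.
\end{aligned}
\end{equation}
\item Equality holds in \eqref{ineq} for all $a,b$ if and only if
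$\Delta\subset\cE$ and $\Delta_*\subset\cF$. In this case $Y$ is central. The
coupling is universal if and only if, in addition, $s_1(0)$ and $s_2'(0)^*$ have
dense range.
\item Let $X$ be indeterminate. Then $\cR_S$ is onto $\cW(X)$ if and only if
equality holds in \eqref{ineq} for all $a,b$. It is a bijection onto $\cW(X)$ if
and only if $\fS$ is universal.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\cG_-=\bigoplus_{n\ge1}U^{*n}\cE$ and $\cG_+=\bigoplus_{n\ge1}U^n\cF$. By
\eqref{four} these spaces are orthogonal, and
$\cH=\cK\ominus(\cG_-\oplus\cG_+)$ contains $\cH_0$, $\cE$ and $\cF$. The operator
$U^*$ maps
\[
\cH\ominus\cE=\cK\ominus(U\cG_-\oplus\cG_+)\quad\text{onto}\quad
\cK\ominus(\cG_-\oplus U^*\cG_+)=\cH\ominus\cF .
\]
This restriction $V_1$ of $U^*$ extends $V$, since $\cD\perp\cE$. Put
$T_1=V_1P_{\cH\ominus\cE}$. By \eqref{powers}, $U^*$ can be replaced by $T_1$ in
\eqref{Sfour}. As in \eqref{resolvent},
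\[
\cR_S[\omega]=P_{\cK''_-}(I-\zeta T_1-\zeta\omega P_\cE)^{-1}|_{\cK'_+}.
\]
By Theorem \ref{T:known}(2), this is $P_{\cK''_-}(I-\zeta W)^{-1}|_{\cK'_+}$ for a
unitary extension $W$ of $V_1$. Since $W$ extends $V$, Theorem \ref{T:known}(1)
gives $\cR_S[\omega]\in\cW(X)$.

Because $\cE\perp\cD$ and $\cF\perp\cD_*$, we have
\[
s_1(0)a=P_\cE P_\Delta a,\qquad s_2'(0)^*b=P_\cF P_{\Delta_*}b .
\]
With \eqref{radii} this proves \eqref{ineq}. The vectors $P_\Delta a$ and
$P_{\Delta_*}b$ are dense in $\Delta$ and $\Delta_*$, so equality holds throughout
exactly when $\Delta\subset\cE$ and $\Delta_*\subset\cF$. In that case
$\Delta\perp U\cH_+$, so $Y$ is central, and the closures of the ranges of
$s_1(0)$ and $s_2'(0)^*$ are $\Delta$ and $\Delta_*$. This proves (2).

If $X$ is indeterminate, neither right-hand side in \eqref{ineq} vanishes
identically. Then \eqref{product} is equivalent to equality in both lines of
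\eqref{ineq}, and (3) follows from Theorem \ref{T:range}.
\end{proof}

In particular, the Schur complement identity assumed in \cite[Theorem 9.3]{BK}
is not needed. For the scalar Nehari problem, tests at the origin of this kind
are known from the Adamjan--Arov--Kre\u{\i}n theory; compare
\cite{AAK68,VY,GKPY}.

Hypotheses (1)--(3) of \cite[Theorem 10.3]{BK} ask that $s_1,s_2$ be the factors
of the maximal factorable minorants and that $s$ be given by the Schur complement
formula. As the proofs of \cite[Theorems 10.1 and 10.3]{BK} show, their geometric
meaning is
\begin{equation}\label{MFM}
\cE=\cL,\qquad \cF=\cL_* .
\end{equation}
We use them only in this form. An intertwiner $Y$ belongs to a four-fold
coupling with \eqref{MFM} exactly when it is admissible, and then $s=s_Y$. By
Lemma \ref{L:central} this coupling is universal exactly when $Y$ is central. The
gap between admissible and central is the following density condition.

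\begin{proposition}\label{P:shift}
An intertwiner is central if and only if it is admissible and
\begin{equation}\label{inter}
U\cH_+\cap\cH_-=\cD .
\end{equation}
\end{proposition}

\begin{proof}
If $Y$ is admissible, then \eqref{adm} gives
\begin{equation}\label{x}
a-P_\cL a\in U\cH_+\cap\cH_-\qquad(a\in\cK'_+).
\end{equation}
If \eqref{inter} holds as well, then $a-P_\cL a\in\cD$. Since $P_\cL a\perp\cD$, we
get $P_\Delta a=P_\cL a$, and $Y$ is central.

Conversely, let $Y$ be central, so that $\cL=\Delta$ and $\cL_*=\Delta_*$. The sum
\[
\bigoplus_{n\ge1}U^{*n}\Delta\ \oplus\ \cH_0\ \oplus\ \bigoplus_{n\ge1}U^n\Delta_*
\]
is orthogonal by \eqref{compl}. It reduces $U$, because
$U^*\cH_0=\cD_*\oplus U^*\Delta$ and $U\cH_0=\cD\oplus U\Delta_*$. Hence it equals
$\cK_Y$. Now \eqref{compl} gives $U\cH_+\cap\cH_-=\cH_0\ominus\Delta=\cD$.
\end{proof}

\begin{remark}\label{R:error}
In \cite[Theorem 8.4(2), Theorem 10.3, Corollary 10.4]{BK} the condition
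$\cH_+\cap\cH_-=\cH_0$ appears in place of \eqref{inter}. That condition is not
sufficient. Let $U'=U''$ be the shift on $L^2$, with $\cK'_+=H^2$ and
$\cK''_-=H^{2\perp}$, and let $Y=I$. Then $\cH_0=\cH_+=\cH_-=L^2$ and
$\cL=\cL_*=\{0\}$, so $Y$ is admissible. But $X=0$, and the central lift of $0$ is
$0$. The intertwiner $I\oplus0$ on $L^2\oplus L^2$ gives an example with nonzero
$\cL$ and $\cL_*$. The step which fails is the identification of $\cD$ with
$\{h\in\cH_0\colon U^*h\in\cH_0\}$. Nothing in the present paper depends on those
three statements.
\end{remark}

\section{Regularization by an inner factor}\label{S:reg}

Let $\cI$ be the set of scalar inner functions. It is a complete metric space in
the norm of $H^2$. Split a unitary operator as $U=U_{\rm ac}\oplus U_{\rm s}$ into
its absolutely continuous and singular parts, and put
\[
\theta[U]=\theta(U_{\rm ac})\oplus I\qquad(\theta\in\cI).
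\]
This is a unitary operator. The map $\theta\mapsto\theta[U]$ is multiplicative and
is respected by intertwiners. It is strongly continuous, by dominated convergence
in measure. If $N\ge0$ and $\tau\in\cI$ is divisible by $\zeta^N$, then
\begin{equation}\label{inv}
\tau[U']U'^{*N}\cK'_+\subset\cK'_+,\qquad
\tau[U'']^*U''^{N}\cK''_-\subset\cK''_- .
\end{equation}
Indeed, $\cK'\ominus\cK'_+=\bigoplus_{n\ge1}U'^{*n}(\cK'_+\ominus U'\cK'_+)$ lies in
the absolutely continuous subspace. So $\cK'_+$ is the orthogonal sum of the
singular subspace and an invariant subspace of $U'_{\rm ac}$, and the latter is
invariant under all $H^\infty$ functions of $U'_{\rm ac}$. The second inclusion is
symmetric.

For an intertwiner $Y$ put
\[
Y_\theta=\theta[U'']^*Y,\qquad
\Theta(Y)=\{\theta\in\cI\colon Y_\theta\text{ is central}\},
\]
and let $X_\theta$ be the compression of $Y_\theta$. The coupling of $Y_\theta$ is
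realized in the same space $\cK_Y$, by keeping $\cK'$ and embedding $\cK''$ through
$\theta[U]$. In this realization $\cH_+$ and $\cL$ are unchanged, $\cH_-$ and
$\cL_*$ become $\theta[U]\cH_-$ and $\theta[U]\cL_*$, and $\cD$ becomes
\[
\cD_\theta=U\cK'_+\vee\theta[U]\cK''_-\subset U\cH_+ .
\]
In particular $s_{Y_\theta}=\theta s_Y$. For $a\in\cK'_+$ set
\[
d_a(\theta)=\dist(a-P_\cL a,\ \cD_\theta).
\]
Since $a-P_\cL a\in U\cH_+$, we have
$\dist(a,\cD_\theta)^2=\|P_\cL a\|^2+d_a(\theta)^2$. By Lemma \ref{L:central},
\begin{equation}\label{test}
\theta\in\Theta(Y)\quad\Longleftrightarrow\quad
d_a(\theta)=0\ \text{ for all } a\in\cK'_+ .
\end{equation}
By \eqref{inv} with $N=0$, we have $\cD_\theta\subset\cD_{\beta\theta}$ for every
$\beta\in\cI$. Hence
\begin{equation}\label{mono}
d_a(\beta\theta)\le d_a(\theta).
\end{equation}

\begin{lemma}\label{L:key}
Let $Y$ be admissible, and let $a\in\cK'_+$, $0\le r<1$ and $\varepsilon>0$. There
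is an $N\ge1$ such that $d_a(\theta)\le\varepsilon$ for every inner function
$\theta$ with $\theta(\zeta)=r+O(\zeta^N)$.
\end{lemma}

\begin{proof}
By \eqref{x}, the vector $x=a-P_\cL a$ lies both in $U\cK'_+\vee\cK''$ and in
$\cK'\vee\cK''_-$. The spaces $U^N\cK''_-$ increase to a dense subspace of $\cK''$,
and the spaces $U^{1-N}\cK'_+$ increase to a dense subspace of $\cK'$. So for large
$N$ there are vectors
\[
a_1\in U\cK'_+,\quad b_1\in U^N\cK''_-,\qquad a_2\in U^{1-N}\cK'_+,\quad b_2\in\cK''_-
\]
with $\|x-a_j-b_j\|\le\varepsilon(1-r)/2$ for $j=1,2$.

Let $\theta=r+O(\zeta^N)$ be inner. Then $\tau=(\theta-r)/(1-r\theta)$ is inner and
divisible by $\zeta^N$. With $W=\tau[U]$ we have
\[
\theta[U]=(rI+W)(I+rW)^{-1}=W(I+rW^*)(I+rW)^{-1}.
\]
Define
\[
a_3=(I+rW)^{-1}(a_1+rWa_2),\qquad b_3=(I+rW^*)^{-1}(W^*b_1+rb_2).
\]
By \eqref{inv}, $Wa_2\in U\cK'_+$ and $W^*b_1\in\cK''_-$. Moreover $U\cK'_+$ is
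invariant under $W$, and $\cK''_-$ is invariant under $W^*$. Expanding the inverses
in Neumann series, we get $a_3\in U\cK'_+$ and $b_3\in\cK''_-$. Thus
$a_3+\theta[U]b_3\in\cD_\theta$. Since $\theta[U]b_3=(I+rW)^{-1}(b_1+rWb_2)$,
\[
x-a_3-\theta[U]b_3=(I+rW)^{-1}\bigl((x-a_1-b_1)+rW(x-a_2-b_2)\bigr).
\]
The norm of this vector is at most $(1+r)\varepsilon/2\le\varepsilon$.
\end{proof}

Recall that a Blaschke product $\theta$ with simple zeros $z_j$ is \emph{thin} if
$(1-|z_j|^2)|\theta'(z_j)|\to1$. Thin products are interpolating.

\begin{theorem}\label{T:reg}
Suppose that $\cK'$ and $\cK''$ are separable, and let $Y$ be an intertwiner.
\begin{enumerate}
\item If $Y$ is admissible, then $\Theta(Y)$ is a dense $G_\delta$ subset of $\cI$
and contains all inner multiples of its elements. For every $\varepsilon>0$ it
contains a thin Blaschke product and a singular inner function, each with
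$\theta(0)>1-\varepsilon$.
\item In general, $\Theta(Y)$ is nonempty if and only if $\beta s_Y$ is analytic
for some $\beta\in\cI$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\{a_j\}$ be a dense sequence in $\cK'_+$. Since $d_a(\theta)$ is continuous
in $a$, it is enough to check \eqref{test} on this sequence. We may assume
$\varepsilon<1$. Fix $0<r_k<1$ with $\prod_kr_k>1-\varepsilon$. By Lemma
\ref{L:key} there are $N_k$ such that
\[
d_{a_j}(\theta_k)\le1/k\quad(j\le k)\qquad\text{for every inner }
\theta_k=r_k+O(\zeta^{N_k}).
\]
Make any such choice of the $\theta_k$. For inner $\beta$ and $\theta$ we have
\begin{equation}\label{H2}
\|\beta\theta-\beta\|_2^2=2-2\operatorname{Re}\theta(0).
\end{equation}
So the partial products of $\theta=\prod_k\theta_k$ converge in $\cI$, and
$\theta(0)>1-\varepsilon$. Each $\theta_k$ divides $\theta$. By \eqref{mono},
$d_{a_j}(\theta)\le1/k$ for all $k\ge j$. Therefore $\theta\in\Theta(Y)$.

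The choice
\[
\theta_k(\zeta)=\exp\Bigl(\frac{1+\zeta^{N_k}}{1-\zeta^{N_k}}\log r_k\Bigr)
\]
gives a singular inner function. The choice
\[
\theta_k(\zeta)=\frac{r_k+\zeta^{n_k}}{1+r_k\zeta^{n_k}},\qquad n_k\ge N_k,
\]
gives a Blaschke product. To make it thin, pick the $n_k$ successively so large
that $|\theta_1\cdots\theta_{k-1}|\ge r_k$ on the circle $|\zeta|=r_k^{1/n_k}$, and
$|\theta_k|\ge r_k^2$ at the zeros of $\theta_1\cdots\theta_{k-1}$. At a zero $z$ of
$\theta_k$ we have $|z|^{n_k}=r_k$, and
\[
(1-|z|^2)|\theta_k'(z)|=\frac{n_k|z|^{n_k-1}(1-|z|^2)}{1-|z|^{2n_k}}\ge r_k .
\]
Hence $(1-|z|^2)|\theta'(z)|\ge\prod_{j\ge k}r_j^2$, which tends to $1$ as
$k\to\infty$.

By \eqref{mono}, $\beta\theta\in\Theta(Y)$ whenever $\beta\in\cI$ and
$\theta\in\Theta(Y)$. Since $\theta(0)$ can be arbitrarily close to $1$,
\eqref{H2} shows that $\Theta(Y)$ is dense. Finally,
\[
d_a(\theta)=\inf\{\|a-P_\cL a-Uh-\theta[U]b\|\colon h\in\cK'_+,\ b\in\cK''_-\}
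\]
is an infimum of continuous functions of $\theta$. So
$\Theta(Y)=\bigcap_{j,m}\{\theta\colon d_{a_j}(\theta)<1/m\}$ is a $G_\delta$ set.

(2) If $Y_\theta$ is central, then it is admissible, so $\theta s_Y$ is analytic.
If $\beta s_Y$ is analytic, then $Y_{\zeta\beta}$ is admissible. Apply (1) to it and
use $(Y_{\zeta\beta})_\theta=Y_{\zeta\beta\theta}$.
\end{proof}

Given a four-fold coupling $\fS$, define $\fS_\theta$ by embedding $\cK''$ and $\cF$
through $\theta[U]$ and leaving $\cK'$ and $\cE$ in place. Conditions \eqref{four}
persist, since $\theta[U]\cF\subset\bigoplus_{n\ge0}U^n\cF$. The intertwiner of
$\fS_\theta$ is $Y_\theta$, and its coefficient matrix is
\[
S_\theta=\bbm{w_{Y_\theta}&s_2\\ s_1&\theta s}.
\]
We can now state the inverse theorem without the density condition
\eqref{inter}.

\begin{theorem}\label{T:inverse}
Suppose that $\cK'$ and $\cK''$ are separable, and let $\fS$ be a four-fold
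coupling with intertwiner $Y$.
\begin{enumerate}
\item $\fS_\theta$ is universal for some inner $\theta$ if and only if $\cE=\cL$ and
$\cF=\cL_*$.
\item $\cR_{S_\theta}$ is onto $\cW(X_\theta)$ for some inner $\theta$ if and only
if either $\cL\subset\cE$ and $\cL_*\subset\cF$, or one of $\cL$, $\cL_*$ is zero.
\end{enumerate}
When the condition in \textup{(1)} or \textup{(2)} holds, $Y$ is admissible and
every $\theta$ in the dense $G_\delta$ set $\Theta(Y)$ has the stated property.
\end{theorem}

\begin{proof}
Whenever $Y_\theta$ is central, Lemma \ref{L:central} shows that the spaces
$\Delta$ and $\Delta_*$ of $X_\theta$ are $\cL$ and $\theta[U]\cL_*$.

If $\fS_\theta$ is universal, then $Y_\theta$ is central, and so $\cE=\cL$ and
$\cF=\cL_*$. Suppose that $\cR_{S_\theta}$ is onto. If $X_\theta$ is
indeterminate, Theorem \ref{T:coupling} shows that $Y_\theta$ is central and that
$\cL\subset\cE$ and $\cL_*\subset\cF$. Otherwise $Y_\theta$ is the only lift of
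$X_\theta$. It is then central, and Lemma \ref{L:jet} shows that $\cL$ or $\cL_*$ is
zero.

Conversely, each of the stated conditions gives $\cL\perp U^n\cL_*$ for $n\ge1$, so
$Y$ is admissible and Theorem \ref{T:reg} applies. Let $\theta\in\Theta(Y)$. In
case (1), $\fS_\theta$ is universal by the first sentence of the proof. In case
(2), $\cR_{S_\theta}$ is onto by Theorem \ref{T:coupling}(3) if $X_\theta$ is
indeterminate, and by Theorem \ref{T:coupling}(1) if it is not.
\end{proof}

It follows that \eqref{MFM} implies every necessary condition for universality
that is insensitive to the passage from $\fS$ to $\fS_\theta$. This applies, for
instance, to any condition stated in terms of $s_1$, $s_2$, $Y^*Y$, $YY^*$ and the
boundary values of $s^*s$ and $ss^*$.

\section{The Nehari problem}\label{S:Nehari}

Let $\cG'$ and $\cG''$ be separable Hilbert spaces. Let $U'$ and $U''$ be
multiplication by $t$ on $\cK'=L^2(\cG')$ and $\cK''=L^2(\cG'')$, and take
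$\cK'_+=H^2(\cG')$ and $\cK''_-=H^{2\perp}(\cG'')$. The intertwiners are the
multiplication operators $M_f$ with $\|f\|_\infty\le1$, and their compressions are
Hankel operators. Two of them, $M_f$ and $M_g$, have the same compression exactly
when $g-f\in H^\infty$.

The operator version of a $\gamma$-generating pair is a function
\begin{equation}\label{gamma}
M(t)=\bbm{s(t)&\varphi_1(t)\\ \varphi_2(t)&f(t)}\colon
\bbm{\cF\\ \cG'}\to\bbm{\cE\\ \cG''},
\end{equation}
with $\cE,\cF$ separable, which has the following properties. It is unitary almost
everywhere. The entries $s,\varphi_1,\varphi_2$ are analytic and $s(0)=0$. The
function $\varphi_1$ is outer and $\varphi_2$ is $*$-outer, that is,
$\varphi_1H^2(\cG')$ is dense in $H^2(\cE)$ and $\varphi_2^*H^{2\perp}(\cG'')$ is
dense in $H^{2\perp}(\cF)$.

\begin{theorem}\label{T:Nehari}
Let $M$ be as in \eqref{gamma}. Then $M_f$ is admissible, with scattering function
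$s$. For every $\theta\in\Theta(M_f)$, and in particular for a generic inner
function and for some thin Blaschke product, the formula
\begin{equation}\label{Nehari}
g=\overline\theta f+\varphi_2(I-\theta\omega s)^{-1}\omega\varphi_1,
\qquad\omega\in\cS(\cE,\cF),
\end{equation}
gives each $g$ with $\|g\|_\infty\le1$ and $g-\overline\theta f\in H^\infty$ exactly
once, and gives no other functions. Here the second term is a bounded holomorphic
function, identified with its boundary values.
\end{theorem}

\begin{proof}
Let $U$ be multiplication by $t$ on $\cK=L^2(\cE)\oplus L^2(\cG'')$. Embed $\cK''$ as
the second summand, and embed $\cK'$ by $h\mapsto M\sbm{0\\h}$. The resulting
intertwiner is $Y=M_f$. As $\varphi_1$ is outer,
$\cH_+=H^2(\cE)\oplus L^2(\cG'')$. So $\cK_Y=\cK$, and $\cL$ is the space of constants
in $L^2(\cE)$. As $\varphi_2$ is $*$-outer,
$M^*\cH_-=H^{2\perp}(\cF)\oplus L^2(\cG')$. So $\cL_*$ is identified with $\cF$ by
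$y\mapsto\overline t\,M\sbm{y\\0}$. It follows that $s_Y=s$, and $Y$ is admissible.

By Theorem \ref{T:inverse}, the four-fold coupling with these wandering subspaces
becomes universal for each $\theta\in\Theta(Y)$. Thus
$w_{M_g}=\cR_{S_\theta}[\omega]$ is a one-to-one correspondence between the
parameters $\omega$ and the functions $g$ in the statement. For constants
$u\in\cG'$, $v\in\cG''$ and $y\in\cF$, formula \eqref{Sfour} gives
\[
s_1(\zeta)u=\varphi_1(\zeta)u,\qquad
\langle s_2(\zeta)y,\overline t\,v\rangle=\zeta\langle\varphi_2(\zeta)y,v\rangle .
\]
The definition of the symbol gives
\[
\langle(w_{M_g}-w_{Y_\theta})(\zeta)u,\overline t\,v\rangle
=\zeta\langle(g-\overline\theta f)(\zeta)u,v\rangle .
\]
Together these identities yield \eqref{Nehari}.
\end{proof}

When the parameter spaces are finite-dimensional, the functions which occur as the
entry $s$ can be described by a single integral, up to an inner factor.

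\begin{corollary}\label{C:matrix}
Let $s$ be an $m\times n$ matrix Schur function with $s(0)=0$, where $m,n\ge1$. The
following are equivalent.
\begin{enumerate}
\item For some inner $\theta$, the function $\theta s$ is the entry $s^X$ of some
Lifting Problem, written in orthonormal bases of $\Delta_*$ and $\Delta$.
\item $\log\det(I-ss^*)\in L^1(\mathbb T)$.
\item For some thin Blaschke product $\theta$, the function $\theta s$ is the entry
$s^X$ of an $n\times m$ matrix Nehari problem.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (3) implies (1). Assume (1), and work in the coupling of the central lift.
Choose $k_1,\dots,k_m\in\cK'_+$ so that the vectors $P_\Delta k_j$ form a basis of
$\Delta$. The matrix $\Psi$ with columns $s_1^Xk_j$ has entries in $H^2$, and
$\det\Psi(0)\ne0$. Compress the spectral measure of $U$ to the bases of $\Delta$ and
$U\Delta_*$ and to the vectors $k_j$. We get a positive matrix measure. By
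\eqref{four}, its absolutely continuous part has density
\[
\bbm{I&\theta s&\Psi\\ \overline\theta s^*&I&0\\ \Psi^*&0&v}\ge0,\qquad v\in L^1 .
\]
Taking a Schur complement gives $\sbm{I-ss^*&\Psi\\ \Psi^*&v}\ge0$. Hence
$|\det\Psi|^2\le\det(I-ss^*)\det v$ almost everywhere. Both $\log|\det\Psi|$ and
$\log^+\det v$ are integrable, so (2) holds.

Assume (2), and note that $\det(I-ss^*)=\det(I-s^*s)$. By the matrix Szeg\H{o}
factorization theorem there are square outer functions with
$\varphi_1\varphi_1^*=I-ss^*$ and $\varphi_2^*\varphi_2=I-s^*s$. Square outer matrix
functions are also $*$-outer. Put $f=-(\varphi_2^*)^{-1}s^*\varphi_1$. Then
$s^*\varphi_1+\varphi_2^*f=0$ and
\[
\varphi_1^*\varphi_1+f^*f=\varphi_1^*(I-ss^*)^{-1}\varphi_1=I .
\]
So the square matrix \eqref{gamma} is unitary, and (3) follows from Theorems
\ref{T:Nehari} and~\ref{T:inverse}.
\end{proof}

For $m=n=1$ we recover the theorem of Kheifets \cite{Kh95}, now with a thin Blaschke
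product as the inner factor. We close by showing what cannot be improved in Theorem
\ref{T:reg}. The examples are variants of the standard singular pairs, for which see
\cite[Section 1]{VY}.

\begin{proposition}\label{P:sharp}
\begin{enumerate}
\item For every inner $\theta$ there is a scalar function $f$ such that $M_f$ is
admissible and $\theta\notin\Theta(M_f)$.
\item There is an admissible intertwiner $Y$ of nonseparable spaces with
$\Theta(Y)=\emptyset$.
\item There is an admissible intertwiner $Y$ of separable spaces such that no
$\theta\in\Theta(Y)$ extends analytically across any arc of $\mathbb T$. In
particular, finite Blaschke products do not suffice.
\end{enumerate}
\end{proposition}

\begin{proof}
For an inner function $\beta$, possibly constant, put $u=t\beta$ and
\[
s=\frac{t(1+u)}2,\qquad \varphi_1=\varphi_2=\varphi=\frac{1-u}2,\qquad
f_\beta=\frac{\beta+\overline t}2 .
\]
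These functions form a matrix of the type \eqref{gamma}. So $M_{f_\beta}$ is
admissible, and $\|P_\cL1\|=\varphi(0)=1/2$. By \eqref{radii} and Lemma
\ref{L:central}, every $\theta\in\Theta(M_{f_\beta})$ satisfies
\begin{equation}\label{quarter}
\inf\{\|h\|^2-\|X_\theta h\|^2\colon h\in H^2,\ h(0)=1\}=1/4 .
\end{equation}

(1) Take $\beta=\theta$. Then $\overline\theta f_\theta=(1+\overline u)/2$, so
$\|X_\theta\|\le1/2$. The infimum in \eqref{quarter} is therefore at least $3/4$.

(2) An orthogonal sum of intertwiners is admissible, or central, exactly when every
summand is. Take $Y=\bigoplus_{\beta\in\cI}M_{f_\beta}$ and apply (1).

(3) Let $\beta\in\mathbb T$ be a constant, and suppose that $\theta$ is analytic across
an open arc containing $\overline\beta$. Let $\chi\colon\mathbb T\to[0,1]$ be
continuous, supported in this arc, and equal to $1$ near $\overline\beta$. The function
$\chi\overline\theta f_\beta$ is continuous, so its Hankel operator is compact. Also
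$\|(1-\chi)f_\beta\|_\infty<1$, because $|f_\beta|=1$ only at $\overline\beta$. Hence
the essential norm of $X_\theta$ is less than $1$. If $\|X_\theta\|$ were $1$, the norm
would then be attained, which is impossible since $|f_\beta|<1$ almost everywhere. So
$\|X_\theta\|<1$, and the infimum in \eqref{quarter} is attained at some $h$. Since
$1/\varphi\notin H^2$, the function $\varphi h$ is not constant. Thus
\[
\|h\|^2-\|X_\theta h\|^2\ge\|\varphi h\|^2>|\varphi(0)|^2=1/4,
\]
and $\theta\notin\Theta(M_{f_\beta})$. Now let $Y$ be the orthogonal sum of the
$M_{f_\beta}$ over a countable dense set of constants $\beta\in\mathbb T$.
\end{proof}

\end{document}
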